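\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sK}{\mathsf K}
\newcommand{\supp}{\operatorname{supp}}

\title{Gagliardo--Nirenberg inequalities, pseudo-Poincar\'e inequalities,\\
and weak monotonicity on weighted graphs: the converse}
\author{Claude}
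\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $L^p$ Sobolev inequality on a weighted graph, $1\le p<\infty$, comes from an ultracontractive family of averaging kernels satisfying a pseudo-Poincar\'e inequality. This is the converse of the principle of Bakry, Coulhon, Ledoux and Saloff-Coste, and it requires no doubling, Poincar\'e or heat kernel assumption. The kernels are carried by random paths, and an arbitrary Faber--Krahn profile is allowed. Equivalently, a Sobolev inequality is the same as an averaged lower bound on volume growth in every path metric. On graphs of polynomial growth with a cutoff inequality, which is automatic for the Euclidean exponents, the Gagliardo--Nirenberg inequalities are shown to be equivalent to weak monotonicity for a family of local kernels.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

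A standard way to prove a Sobolev inequality is to find averaging operators $K_n$ such that
\begin{equation}\label{eq:principle}
 \|K_nf\|_\infty\le Cn^{-\delta}\|f\|_1,
 \qquad
 \|f-K_nf\|_p\le Cn^\alpha\|\nabla f\|_p .
\end{equation}
Coulhon and Saloff-Coste~\cite{CSC} did this on groups with averages over balls. Bakry, Coulhon, Ledoux and Saloff-Coste~\cite{BCLS} showed that~\eqref{eq:principle} gives the whole family of Gagliardo--Nirenberg inequalities of dimension $\delta/\alpha$. Alonso Ruiz, Baudoin and Chen~\cite{ABC} recently developed the method on weighted graphs. They work with two stronger forms of the second estimate, property $\mathrm P(p,\alpha)$ and weak monotonicity, and study when heat kernels and ball averages satisfy them.

\medskip

We ask whether the method is complete: does a Sobolev inequality force the existence of such operators? For $p=2$ the heat semigroup answers the question, by the theorem of Varopoulos~\cite{Var} and its extension to general profiles by Grigor'yan~\cite{Gri} and Coulhon~\cite{Cou}. For $p\ne2$ the natural semigroup is nonlinear. The known linear kernels rely on additional structure, such as a group action~\cite{CSC}, a weak Bakry--\'Emery estimate~\cite{ABC}, or Poincar\'e inequalities on balls~\cite{Bau,Mur}. None of these follows from a Sobolev inequality, and ball averages can miss it entirely (Example~\ref{ex:sheets}). We show that the method is nevertheless complete, for every $p$.

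\subsection*{The discrete setting}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with symmetric conductances $c_{xy}$, measure $m(x)=\sum_yc_{xy}$, graph distance $d$ and closed balls $B(x,r)$. As in~\cite[Section~2]{ABC}, we assume $m_*:=\inf_xm(x)>0$. Fix $1\le p<\infty$ and put
\[
 \|\nabla_pf\|_p^p:=\sum_{x,y\in V}c_{xy}|f(x)-f(y)|^p .
\]
A \emph{Markov kernel} is a function $k\ge0$ on $V\times V$ with $\sum_yk(x,y)m(y)=1$ for all $x$. It need not be symmetric. For any $k\ge0$, set
\[
 \cN_k(f)^p:=\sum_{x,y\in V}|f(x)-f(y)|^pk(x,y)m(x)m(y).
\]
The one-step kernel $p_1(x,y)=c_{xy}/(m(x)m(y))$ is bounded by $1/m_*$, and $\cN_{p_1}(f)=\|\nabla_pf\|_p$. Following~\cite{ABC}, a family $(k_n)_{n\ge1}$ of Markov kernels satisfies weak monotonicity $(\mathrm{WM}_{p,\alpha})$ if
\begin{equation}\label{eq:WM}
 r^{-\alpha}\cN_{k_r}(f)\le Cs^{-\alpha}\cN_{k_s}(f),
 \qquad r\ge s\ge1,\quad f\in\ell^p(V,m).
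\end{equation}
It satisfies $\mathrm P(p,\alpha)$ if~\eqref{eq:WM} holds for $s=1$.

The Faber--Krahn profile of $G$ and its logarithmic integral are
\[
 \Lambda_p(v):=\inf\left\{\frac{\|\nabla_pf\|_p}{\|f\|_p}:0<m(\supp f)\le v\right\},
 \qquad
 \Theta_p(v):=\int_0^v\frac{du}{u\,\Lambda_p(u)},
\]
with $1/\Lambda_p(u)=0$ for $u<m_*$.

A \emph{weight} is a symmetric nonnegative function $g$ on pairs of adjacent vertices. We write $\|g\|_p^p=\sum_{x\sim y}c_{xy}g(x,y)^p$, the sum being over ordered pairs. The sum of $g$ along a path $\gamma$ is denoted by $\ell_g(\gamma)$, and the resulting path pseudometric by $d_g$. The radius needed to enclose mass $v$ is
\[
 \rho_{g,v}(x):=\inf\bigl\{t\ge0:m(\{y:d_g(x,y)\le t\})\ge v\bigr\}.
\]

\subsection*{Assumptions, Main results}

A \emph{$v$-spreading path system} is a family $(\Pi_x)_{x\in V}$, where $\Pi_x$ is a probability measure on finite paths starting at $x$ under which the path ends at $y$ with probability at most $m(y)/v$, for every $y$. Its \emph{cost} is the least $R\in[0,\infty]$ such that
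\begin{equation}\label{eq:cost}
 \sum_{x\in V}m(x)\int\ell_g(\gamma)^p\,d\Pi_x(\gamma)\le R^p\|g\|_p^p
 \qquad\text{for every weight }g.
\end{equation}
On a Cayley graph, the translates of geodesics from the identity to the points of a ball form such a system; this is the argument of~\cite{CSC}. Our first theorem constructs one on any graph.

\begin{mainthm}\label{thm:paths}
Let $1\le p<\infty$ and $v>0$. There is a $v$-spreading path system of cost at most $C_p\,\Theta_p(4v)$, where $C_p$ depends only on $p$. Conversely, every $v$-spreading path system has cost at least $1/(2\Lambda_p(v/2))$.
\end{mainthm}

The integral cannot be omitted (Example~\ref{ex:expander}). For power profiles it costs only a constant, and we obtain the converse of the principle of~\cite{BCLS}.

\begin{mainthm}\label{thm:P}
Let $1\le p<\infty$ and $\alpha,\delta>0$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
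\item The Gagliardo--Nirenberg inequalities
\[
 \|f\|_a\le C\|f\|_b^{1-\theta}\|\nabla_pf\|_p^\theta,
 \qquad
 \frac1a=\theta\Bigl(\frac1p-\frac\alpha\delta\Bigr)+\frac{1-\theta}b,
\]
hold on $\ell^p(V,m)$ for $a,b\in(0,\infty]$ and $\theta\in(0,1]$, with $a<\infty$ when $p\alpha=\delta$ and $p>1$.
\item For every finitely supported $f$,
\begin{equation}\label{eq:FK}
 \|f\|_p\le C\,m(\supp f)^{\alpha/\delta}\|\nabla_pf\|_p .
\end{equation}
\item For every weight $g$ and every $v>0$, one has $\|\rho_{g,v}\|_p\le Cv^{\alpha/\delta}\|g\|_p$.
\item There are Markov kernels $(k_n)_{n\ge1}$ with $k_1=p_1$ and $k_n\le Cn^{-\delta}$ which satisfy $\mathrm P(p,\alpha)$.
\end{enumerate}
The kernels in {\rm(iv)} can be chosen so that $\mathrm P(p,\alpha)$ holds, with the same constant, for maps from $V$ into any metric space.
\end{mainthm}

A Sobolev inequality implies a lower bound on the volume of balls~\cite{Car}, and the converse is false in general. Condition (iii) shows that the converse becomes true when the bound is required, on average, in all path metrics.

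We turn to weak monotonicity. Let
\[
 \sK_r(f):=\inf_{h\in\ell^p(V,m)}\bigl(\|f-h\|_p+r^\alpha\|\nabla_ph\|_p\bigr)
\]
be the $K$-functional of the gradient. The edge condition $(\mathrm p_0)$, the volume growth condition $(\mathrm V_{d_f})$ and the cutoff inequality $(\mathrm{CS}_{p,\alpha})$ are recalled in Section~\ref{sec:WM-exact}. The last one holds on every graph when $\alpha=1$.

\begin{mainthm}\label{thm:WM}
Let $1\le p<\infty$ and $\alpha>0$. Assume $(\mathrm p_0)$, $(\mathrm V_{d_f})$ and $(\mathrm{CS}_{p,\alpha})$, and put $\delta=d_f$. Then the conditions of Theorem~\ref{thm:P} are also equivalent to each of the following.
\begin{enumerate}[label={\rm(\roman*)},start=5]
\item There are Markov kernels $(k_r)_{r\ge1}$ with $k_1=p_1$ and $k_r\le Cr^{-d_f}$ which satisfy $(\mathrm{WM}_{p,\alpha})$.
\item There are Markov kernels with $k_r(x,y)\le Cr^{-d_f}\1_{\{d(x,y)\le20r\}}$ and
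\[
 \cN_{k_r}(f)\simeq\sK_r(f),\qquad r\ge1,\quad f\in\ell^p(V,m).
\]
\end{enumerate}
\end{mainthm}

Thus weak monotonicity does not require a Poincar\'e inequality on balls, once the ball kernel may be replaced by a kernel that it dominates. On an arbitrary graph, \eqref{eq:FK} gives weak monotonicity with a logarithmic loss in the bound on $k_n$ (Proposition~\ref{prop:log}). We do not know whether this loss can always be removed when $p\ne2$.

\subsection*{Related work and applications}

Theorem~\ref{thm:paths} is a counterpart, for Sobolev inequalities, of the description of Poincar\'e inequalities on doubling spaces by pencils of curves~\cite{DEKS,FO}. For $p=1$ the cost is the congestion of a multicommodity flow, and the theorem is close to the region growing argument of Leighton and Rao~\cite{LR}. The duality between flows and metrics with small balls is also well known; see~\cite{ENRS,KLPT}. Kelner, Lee, Price and Teng~\cite{KLPT} and Lee~\cite{Lee} pass from such metrics to test functions for $p=2$. They use random partitions, whose quality depends on the geometry of the metric.

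The new step here is Lemma~\ref{lem:transport}, which makes this passage for all $p$ and all profiles, with no geometric input. Its test functions come from the dual of a transport problem with a capacity constraint, of the kind studied by Korman and McCann~\cite{KM}. The two marginal conditions bound both the size of their supports and their overlap.

As an application, we extend to the $p$-Laplacian the lower bound for higher Dirichlet eigenvalues in terms of the Faber--Krahn profile, proved for $p=2$ in~\cite{Gri} by means of the heat kernel. Under~\eqref{eq:FK} it reads $\lambda_j(\Omega)\ge c\,(j/m(\Omega))^{p\alpha/\delta}$; see Corollary~\ref{cor:eigenvalues}.

\subsection*{Organization of the paper}

Section~\ref{sec:growth} proves the volume growth estimate in all path metrics. Section~\ref{sec:paths} derives Theorems~\ref{thm:paths} and~\ref{thm:P} from it by a minimax argument. Weak monotonicity is treated in Section~\ref{sec:WM}. Section~\ref{sec:examples} contains the eigenvalue bound and two examples.

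\medskip

Constants $C,c$ may change from line to line. They never depend on the function, the weight or the scale under consideration. The notation $A\simeq B$ means $cB\le A\le CB$.

\section{Volume growth in all path metrics}\label{sec:growth}

In this section we bound the radii $\rho_{g,v}$ in terms of the profile.

\begin{theorem}\label{thm:radius}
For every finitely supported weight $g$ and every $v>0$,
\[
 \|\rho_{g,v}\|_p\le C_p\,\Theta_p(4v)\,\|g\|_p .
\]
\end{theorem}

Each function $(\rho_{g,v}(x)-d_g(x,\cdot))_+$ is supported in a set of mass at most $v$, so the profile applies to it. The difficulty is that these supports may overlap without bound as $x$ varies. The next lemma corrects the overlap, one dyadic volume at a time.

\subsection{A transport estimate}

Put $\Sigma(v):=\sum_{j\ge0}\Lambda_p(2^{1-j}v)^{-1}$. Since $1/\Lambda_p$ is nondecreasing,
\begin{equation}\label{eq:Sigma}
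 \Sigma(v)\le\Theta_p(4v)/\log2 .
\end{equation}
We may assume that this quantity is finite.

\begin{lemma}\label{lem:transport}
Let $\Omega\subset V$ be finite and let $w$ be a weight. Let $h\ge0$ be a finitely supported function on $V\times V$ which vanishes outside $\Omega\times V$. Assume that, for all $x,y\in V$ and $x'\sim x$,
\[
 h(x,y)\le h(x,x),\qquad
 m(\supp h(x,\cdot))\le v,\qquad
 |h(x,y)-h(x',y)|\le w(x,x').
\]
Then
\[
 H:=\sum_{x\in V}h(x,x)m(x)\le8\,\Sigma(v)\,m(\Omega)^{1-1/p}\|w\|_p .
\]
\end{lemma}

\begin{proof}
For $u>0$, let $W(u)$ be the minimum of
\[
 \sum_xa(x)m(x)+\sum_yb(y)m(y)
 +\frac1u\sum_{x,y}\bigl(h(x,y)-a(x)-b(y)\bigr)_+m(x)m(y)
\]
over all $a,b\colon V\to[0,\infty)$. The minimum exists, since we may restrict to functions bounded by $\max h$ and supported in the projections of $\supp h$.

\medskip

\emph{Step 1: the extreme values of $u$.}
Taking $a=b=0$ gives $W(2v)\le H/2$. If $u\le m_*$, we keep only the diagonal terms of the double sum and obtain
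\[
 W(u)\ge\min_{a,b}\sum_x\Bigl(a(x)+b(x)+\bigl(h(x,x)-a(x)-b(x)\bigr)_+\Bigr)m(x)\ge H .
\]

\emph{Step 2: the structure of a minimizer.}
Fix $u$ and a minimizer $(a,b)$. For each $x$, the convex function
\[
 s\longmapsto s+\frac1u\sum_y\bigl(h(x,y)-b(y)-s\bigr)_+m(y)
\]
has right derivative $1-u^{-1}m(\{y:h(x,y)-b(y)>s\})$. Hence we still have a minimizer after replacing $a$ by
\[
 a(x):=\min\bigl\{s\ge0:m(\{y:h(x,y)-b(y)>s\})\le u\bigr\}.
\]
This formula gives $|a(x)-a(x')|\le w(x,x')$ for $x\sim x'$. Set $F(x,y):=(h(x,y)-a(x)-b(y))_+$. Then
\begin{equation}\label{eq:rows}
 m(\supp F(x,\cdot))\le u,\qquad |F(x,y)-F(x',y)|\le2w(x,x').
\end{equation}
At a minimizer, the right derivative with respect to $b(y)$ is nonnegative. This says that
\begin{equation}\label{eq:columns}
 m(\supp F(\cdot,y))\le u,\qquad y\in V.
\end{equation}

\emph{Step 3: the increments of $W$.}
By~\eqref{eq:columns}, the profile applies to each $F(\cdot,y)$. By~\eqref{eq:rows}, for a given edge the difference $F(x,y)-F(x',y)$ vanishes for $y$ outside a set of mass $2u$. Therefore
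\[
 \sum_{x,y}F(x,y)^pm(x)m(y)
 \le\Lambda_p(u)^{-p}\sum_y\|\nabla_pF(\cdot,y)\|_p^p\,m(y)
 \le2^{p+1}u\,\Lambda_p(u)^{-p}\|w\|_p^p .
\]
The support of $F$ has $m\otimes m$-measure at most $u\,m(\Omega)$. We use $(a,b)$ as a competitor for $W(u/2)$ and apply H\"older's inequality:
\[
 W(u/2)-W(u)\le\frac1u\sum_{x,y}F(x,y)m(x)m(y)
 \le4\Lambda_p(u)^{-1}m(\Omega)^{1-1/p}\|w\|_p .
\]
Sum over $u=2^{1-j}v$, $j\ge0$. By Step~1, the left-hand sides add up to at least $H/2$.
\end{proof}

\subsection{The radius estimate}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Write $\rho=\rho_{g,v}$. This function is finite and $1$-Lipschitz for $d_g$, and
\begin{equation}\label{eq:open-ball}
 m(\{y:d_g(x,y)<\rho(x)\})\le v .
\end{equation}
In particular, the set in~\eqref{eq:open-ball} is finite. Every graph ball of radius $\lceil v/m_*\rceil$ has mass at least $v$. Hence $\rho$ vanishes far from the support of $g$, and $\|\rho\|_p<\infty$.

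For $t\in2^{\mathbb Z}$, define
\[
 \Omega_t:=\{t/2<\rho<5t/2\},\qquad
 b_t:=\bigl(t-|\rho-3t/2|\bigr)_+,\qquad
 h_t(x,y):=\bigl(b_t(x)-d_g(x,y)\bigr)_+ .
\]
The function $b_t$ is $1$-Lipschitz for $d_g$ and supported in $\Omega_t$. It satisfies $b_t\le\rho$ everywhere and $b_t\ge t/2$ on $\{t\le\rho<2t\}$. By~\eqref{eq:open-ball}, Lemma~\ref{lem:transport} applies to $h_t$, with the weight $w_t$ equal to $2g$ on the edges meeting $\Omega_t$ and to zero on the others.

A vertex belongs to at most three of the sets $\Omega_t$, so
\[
 \sum_t\|w_t\|_p^p\le6\cdot2^p\|g\|_p^p,
 \qquad
 \sum_tt^pm(\Omega_t)\le3\cdot2^p\|\rho\|_p^p .
\]
The lemma and H\"older's inequality now give
\begin{align*}
 \|\rho\|_p^p
 \le2^{p+1}\sum_tt^{p-1}\sum_xb_t(x)m(x)
 &\le2^{p+4}\Sigma(v)\sum_t\bigl(t^pm(\Omega_t)\bigr)^{1-1/p}\|w_t\|_p\\
 &\le C_p\Sigma(v)\|\rho\|_p^{p-1}\|g\|_p .
\end{align*}
We conclude by~\eqref{eq:Sigma}.
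\end{proof}

\section{Path systems and property \texorpdfstring{$\mathrm P(p,\alpha)$}{P(p,alpha)}}\label{sec:paths}

Theorem~\ref{thm:radius} provides a good path system for each weight separately. We now find one that is good for all weights. We use the following form of the minimax theorem of Fan~\cite{Fan}.

\begin{lemma}\label{lem:minimax}
Let $\mathfrak C$ be a nonempty compact convex subset of a product of real lines, and let $\mathcal J$ be a family of continuous affine functions on $\mathfrak C$. Suppose that every finite linear combination of members of $\mathcal J$ with nonnegative coefficients is nonpositive at some point of $\mathfrak C$. Then all members of $\mathcal J$ are nonpositive at a common point.
\end{lemma}

\begin{proof}
By compactness, it suffices to treat finitely many functions $J_1,\dots,J_n$. Suppose that the image of $\mathfrak C$ under $(J_1,\dots,J_n)$ misses $(-\infty,0]^n$. Strict separation then gives $\lambda_i\ge0$ with $\sum_i\lambda_iJ_i>0$ on $\mathfrak C$, contrary to the hypothesis.
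\end{proof}

\subsection{Construction of the paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $N=\lceil v/m_*\rceil$, and let $\mathfrak C$ be the set of $v$-spreading systems whose paths have at most $N$ edges. Only finitely many such paths start at each vertex, so $\mathfrak C$ is compact and convex.

\medskip

\emph{Step 1: a single weight.}
Fix a weight $g$ and a vertex $x$. We grow a set $A$ from $\{x\}$ by Dijkstra's algorithm. At each step, take a path of least $g$-length among the simple paths from $x$ that leave $A$ exactly at their last vertex, and add that vertex $y$ to $A$. The path has length $d_g(x,y)$, and no vertex outside $A$ is closer to $x$. Stop as soon as $m(A)\ge v$.

Then $A$ has at most $N$ vertices. For $y\in A$, the vertices strictly closer to $x$ were all added earlier, so their mass is less than $v$. Thus $d_g(x,y)\le\rho_{g,v}(x)$. Let $\Pi_x$ choose the path to $y\in A$ with probability $m(y)/m(A)$. This defines an element of $\mathfrak C$ with
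\begin{equation}\label{eq:single}
 \sum_xm(x)\int\ell_g^p\,d\Pi_x\le\|\rho_{g,v}\|_p^p .
\end{equation}

\emph{Step 2: all weights.}
Let $R=C_p\Theta_p(4v)$ be the constant of Theorem~\ref{thm:radius}; we may assume that it is finite. For a finitely supported weight $g$, put
\[
 J_g(\Pi):=\sum_xm(x)\int\ell_g^p\,d\Pi_x-R^p\|g\|_p^p .
\]
Only finitely many $x$ contribute, so $J_g$ is continuous and affine on $\mathfrak C$. Given finitely many $g_i$ and $\lambda_i\ge0$, set $g=(\sum_i\lambda_ig_i^p)^{1/p}$. Then $\|g\|_p^p=\sum_i\lambda_i\|g_i\|_p^p$, and Minkowski's inequality gives
\[
 \sum_i\lambda_i\ell_{g_i}(\gamma)^p\le\ell_g(\gamma)^p
\]
for every path $\gamma$. Hence $\sum_i\lambda_iJ_{g_i}\le J_g$. By~\eqref{eq:single} and Theorem~\ref{thm:radius}, $J_g$ is nonpositive somewhere. Lemma~\ref{lem:minimax} gives a system satisfying~\eqref{eq:cost} for all finitely supported weights, and monotone convergence extends this to all weights.

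\medskip

\emph{Step 3: the lower bound.}
Consider a $v$-spreading system of cost $R$. Let $m(\supp f)\le v/2$ and $g(x,y)=|f(x)-f(y)|$. With $\Pi_x$-probability at least $1/2$, the path ends at a zero of $f$, and then $\ell_g(\gamma)\ge|f(x)|$. Thus $\|f\|_p^p\le2R^p\|\nabla_pf\|_p^p$.
\end{proof}

\subsection{The converse principle}

For a $v$-spreading system of cost $R$, define
\begin{equation}\label{eq:endpoint}
 k(x,y):=\Pi_x(\gamma\text{ ends at }y)/m(y).
\end{equation}
This is a Markov kernel with $k\le1/v$. Applying~\eqref{eq:cost} to $g(x,y)=|f(x)-f(y)|$ gives
\begin{equation}\label{eq:endpoint-P}
 \cN_k(f)\le R\|\nabla_pf\|_p .
\end{equation}
Only the triangle inequality is used, so~\eqref{eq:endpoint-P} also holds for maps into a metric space, with the distance between $f(x)$ and $f(y)$ in place of $|f(x)-f(y)|$.

\begin{proof}[Proof of Theorem~\ref{thm:P}]
The implication (iv)$\Rightarrow$(i) is the principle of~\cite{BCLS}, in the form given in~\cite[Theorem~2.6]{ABC}.

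For (i)$\Rightarrow$(ii), take $a=p$ and $b=p/2$, so that $\theta\alpha/\delta=(1-\theta)/p$, and use $\|f\|_{p/2}\le m(\supp f)^{1/p}\|f\|_p$.

Assume (ii). Then $\Theta_p(v)\le Cv^{\alpha/\delta}$, so Theorem~\ref{thm:paths} gives $v$-spreading systems of cost at most $Cv^{\alpha/\delta}$. For $n\ge2$, let $k_n$ be the kernel~\eqref{eq:endpoint} with $v=n^\delta$. Then~\eqref{eq:endpoint-P} proves (iv) and the assertion on metric spaces. Next, \eqref{eq:open-ball} holds for every weight. In a $2v$-spreading system we therefore have $\ell_g(\gamma)\ge\rho_{g,v}(x)$ with $\Pi_x$-probability at least $1/2$. This proves (iii).

Finally, assume (iii). If $m(\supp f)=v$ and $g(x,y)=|f(x)-f(y)|$, every set of mass at least $2v$ contains a zero of $f$. Hence $|f|\le\rho_{g,2v}$, which gives (ii).
\end{proof}

\section{Weak monotonicity}\label{sec:WM}

The kernels constructed so far are each compared with the gradient, but not with one another. We first obtain a comparison between scales on any graph, at the price of a logarithm. We then remove the logarithm under the hypotheses of Theorem~\ref{thm:WM}.

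\subsection{Arbitrary graphs}

\begin{proposition}\label{prop:log}
Assume~\eqref{eq:FK}. There are Markov kernels satisfying $(\mathrm{WM}_{p,\alpha})$, with $k_1=p_1$ and
\[
 k_n\le Cn^{-\delta}(\log2n)^{2\delta/(p\alpha)} .
\]
\end{proposition}

\begin{proof}
For $j\ge1$, put $v_j=2^{j\delta}j^{-2\delta/(p\alpha)}$. By Theorem~\ref{thm:paths} and~\eqref{eq:endpoint-P}, there are Markov kernels $q_j\le1/v_j$ with
\[
 \cN_{q_j}(f)^p\le C2^{jp\alpha}j^{-2}\|\nabla_pf\|_p^p .
\]
For $i\ge1$ and $2^i\le n<2^{i+1}$, set $k_n=(1-2^{-p\alpha})\sum_{j\ge i}2^{(i-j)p\alpha}q_j$. This is a Markov kernel bounded by $\sup_{j\ge i}v_j^{-1}\le Cv_i^{-1}$. The quantity
\[
 2^{-ip\alpha}\cN_{k_n}(f)^p=(1-2^{-p\alpha})\sum_{j\ge i}2^{-jp\alpha}\cN_{q_j}(f)^p
\]
is nonincreasing in $i$ and at most $C\|\nabla_pf\|_p^p$. This gives~\eqref{eq:WM}.
\end{proof}

In particular, on every graph, the supremum of the ratios $\delta/\alpha$ allowed in~\eqref{eq:FK} equals the supremum of those attained by weakly monotone families with $k_1=p_1$ and $k_n\le Cn^{-\delta}$.

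\subsection{Graphs of polynomial growth}\label{sec:WM-exact}

For $A\subset V$, write $\cE(f;A)=\sum_{x,y\in A}c_{xy}|f(x)-f(y)|^p$ and $\|f\|_{p,A}=\|f\1_A\|_p$.

\begin{definition}
The graph satisfies $(\mathrm p_0)$ if $c_{xy}\ge c\,m(x)$ for all adjacent $x\ne y$. It satisfies $(\mathrm V_{d_f})$ if
\[
 c_Vr^{d_f}\le m(B(x,r))\le C_Vr^{d_f},\qquad x\in V,\quad r\ge1.
\]
It satisfies $(\mathrm{CS}_{p,\alpha})$ if, for all $z\in V$ and $r\ge1$, there is $\varphi\colon V\to[0,1]$, equal to $1$ on $B(z,r)$ and to $0$ outside $B(z,2r)$, such that for every $f$
\begin{equation}\label{eq:CS}
 \sum_{x,y}c_{xy}|f(x)|^p|\varphi(x)-\varphi(y)|^p
 \le C\cE(f;B(z,3r))+Cr^{-p\alpha}\|f\|_{p,B(z,3r)}^p .
\end{equation}
\end{definition}

Inequality~\eqref{eq:CS} is a form of the cutoff Sobolev inequality of Barlow and Bass~\cite{BB}; see~\cite{AB,Yang,EB}. For $\alpha=1$ it holds with $\varphi=\min\{1,(2-d(z,\cdot)/r)_+\}$. By the product rule, the right-hand side of~\eqref{eq:CS} also bounds $\|\nabla_p(\varphi f)\|_p^p$, up to a constant.

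In the next three lemmas we assume the hypotheses of Theorem~\ref{thm:WM}, together with~\eqref{eq:FK} for $\delta=d_f$. The test objects are now finitely supported maps $F\colon V\to\R^n$, where $\R^n$ has the $\ell^p$ norm. We write $\varrho(x,y)=|F(x)-F(y)|$. No constant will depend on $n$ or $F$.

The first lemma is a local version of Theorem~\ref{thm:radius}. For $0<\varepsilon\le c_V$ and real $r\ge1$, put
\[
 \rho_r(x):=\min\bigl\{t\ge0:m(\{y\in B(x,r):\varrho(x,y)\le t\})\ge\varepsilon r^{d_f}\bigr\}.
\]

\begin{lemma}\label{lem:local-radius}
There is $\varepsilon>0$, independent of $F$, such that $\|\rho_r\|_p\le Cr^\alpha\|\nabla_pF\|_p$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Fix $L\ge6$ with $L^\alpha\ge16$. We require $\varepsilon L^{d_f}\le m_*$, so that $\rho_r=0$ for $1\le r\le L$. Let $r\ge1$ and $R=Lr$, and consider the finite set $S=\{\rho_R>8\rho_r\}$. Write $\Gamma(A)=\sum_{y\in A}\sum_{y'}c_{yy'}\varrho(y,y')^p$.

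For $x\in S$, put $t=\rho_R(x)/4$ and
\[
 U_x:=\{y\in B(x,3r):\varrho(x,y)<t\},\qquad f:=(t-\varrho(x,\cdot))_+ .
\]
Then $m(U_x)<\varepsilon R^{d_f}$. Let $\varphi$ be the cutoff for $B(x,r)$. The function $\varphi f$ is supported in $U_x$. Since $\rho_r(x)<t/2$, it is at least $t/2$ on a set of mass at least $\varepsilon r^{d_f}$. By~\eqref{eq:FK} and~\eqref{eq:CS},
\[
 \varepsilon r^{d_f}t^p
 \le C\varepsilon^{p\alpha/d_f}R^{p\alpha}
 \bigl(\Gamma(U_x)+r^{-p\alpha}t^p\varepsilon R^{d_f}\bigr),
\]
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so small that $C\varepsilon^{p\alpha/d_f}L^{p\alpha+d_f}\le1/2$. The last term is then absorbed, and
\begin{equation}\label{eq:bad-point}
 R^{d_f}\rho_R(x)^p\le Cr^{p\alpha}\Gamma(U_x).
\end{equation}

Go through $S$ in order of decreasing $\rho_R$, and select a point whenever its set $U_x$ is disjoint from those already selected. Each $x'\in S$ can be assigned to a selected $x$ with $\rho_R(x')\le\rho_R(x)$ and $U_x\cap U_{x'}\ne\varnothing$. Then $d(x,x')\le R$ and $\varrho(x,x')<\rho_R(x)/2$. The points assigned to $x$ therefore have mass less than $\varepsilon R^{d_f}$. Summing~\eqref{eq:bad-point} over the selected points gives $\|\rho_R\|_{p,S}\le Cr^\alpha\|\nabla_pF\|_p$. Since $\rho_R\le8\rho_r$ outside $S$, we obtain
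\[
 (Lr)^{-\alpha}\|\rho_{Lr}\|_p\le\tfrac12r^{-\alpha}\|\rho_r\|_p+C\|\nabla_pF\|_p .
\]
The lemma follows by iteration.
\end{proof}

Now fix $r\ge1$ and a maximal $r$-separated set $(z_i)$ in $V$. Put $B_i=B(z_i,9r)$ and $D_i=B(z_i,10r)$. By $(\mathrm V_{d_f})$, these balls have bounded overlap. The second lemma localizes the $K$-functional.

\begin{lemma}\label{lem:gluing}
Let $f$ be finitely supported, and let $h_i\colon B_i\to\R$ be functions, all but finitely many of them zero. Then
\[
 \sK_r(f)^p\le C\sum_i\Bigl(\|f-h_i\|_{p,B_i}^p+r^{p\alpha}\cE(h_i;B_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\varphi_i$ be the cutoff for $B(z_i,r)$. Then $\sum_j\varphi_j\ge1$. Set $\psi_i=\varphi_i/\sum_j\varphi_j$ and $h=\sum_i\psi_ih_i$. By convexity, $\|f-h\|_p^p\le\sum_i\|f-h_i\|_{p,B_i}^p$.

For $x\sim y$, let $I$ be the set of indices $j$ with $\varphi_j(x)+\varphi_j(y)>0$. Its cardinality is bounded, and $|\psi_i(x)-\psi_i(y)|\le2\sum_{j\in I}|\varphi_j(x)-\varphi_j(y)|$. Since $\sum_i(\psi_i(x)-\psi_i(y))=0$,
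\[
 |h(x)-h(y)|\le\sum_{i\in I}|h_i(x)-h_i(y)|
 +C\sum_{i,j\in I}|h_i(x)-h_j(x)|\,|\varphi_j(x)-\varphi_j(y)| .
\]
For $i,j\in I$ we have $d(z_i,z_j)\le6r$, so $B(z_j,3r)\subset B_i\cap B_j$. Take $p$-th powers, sum over the edges, and apply~\eqref{eq:CS} to $\varphi_j$ and $h_i-h_j$. The bound $|h_i-h_j|\le|f-h_i|+|f-h_j|$ then gives the required estimate for $r^{p\alpha}\|\nabla_ph\|_p^p$.
\end{proof}

The third lemma constructs a kernel which dominates the $K$-functional on all functions and is small on one prescribed map. The averaging operator in the proof is of the type used for Lipschitz extension; compare~\cite{LN}.

\begin{lemma}\label{lem:adapted}
There is $C_0$ such that, for every $r\ge1$ and every $F$, some Markov kernel $k$ satisfies
\begin{gather}
 k(x,y)\le C_0r^{-d_f}\1_{\{d(x,y)\le20r\}},\label{eq:local-kernel}\\
 \sK_r(f)^p\le C_0\cN_k(f)^p\quad\text{for every finitely supported }f,\label{eq:lower}\\
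 \cN_k(F)^p\le C_0r^{p\alpha}\|\nabla_pF\|_p^p.\label{eq:upper}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: averages adapted to $F$.}
Fix $i$ and define $e\ge0$ by $e^p=r^{p\alpha-d_f}\cE(F;D_i)$. Suppose first that $e>0$. For $x\in B_i$ and $y\in D_i$, set
\begin{gather*}
 \tau(x):=\min\bigl\{s\ge0:m(\{y'\in D_i:\varrho(x,y')\le s\})\ge\varepsilon r^{d_f}\bigr\},\\
 t(x):=2\tau(x)+e,\qquad
 \omega(x,y):=\bigl(1-\varrho(x,y)/t(x)\bigr)_+ .
\end{gather*}
The function $\tau$ is $1$-Lipschitz for $\varrho$, and $\tau\le\rho_r$ because $B(x,r)\subset D_i$. The sum $Z(x)=\sum_{y\in D_i}\omega(x,y)m(y)$ lies between $\varepsilon r^{d_f}/2$ and $Cr^{d_f}$. Put $\pi_i(x,y)=\omega(x,y)/Z(x)$ on $B_i\times D_i$, and $\pi_i=0$ elsewhere. Then $\pi_i\le Cr^{-d_f}$ and
\begin{equation}\label{eq:pi-cost}
 \cN_{\pi_i}(F)^p\le\|t\|_{p,B_i}^p
 \le C\|\rho_r\|_{p,B_i}^p+Cr^{p\alpha}\cE(F;D_i).
\end{equation}

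\emph{Step 2: variation across an edge.}
Let $x\sim x'$ in $B_i$, and put $\eta=\eta(x,x'):=\min\{1,\varrho(x,x')/t(x)\}$. We claim that $|\omega(x,y)-\omega(x',y)|\le10\eta$. This is clear if $\eta\ge1/4$. Otherwise $|t(x)-t(x')|\le2\eta t(x)\le t(x)/2$. If one of the two values of $\omega$ is nonzero, then $\varrho(x,y)\le2t(x)$, and
\[
 \left|\frac{\varrho(x,y)}{t(x)}-\frac{\varrho(x',y)}{t(x')}\right|
 \le\frac{\varrho(x,x')}{t(x')}+\frac{\varrho(x,y)\,|t(x)-t(x')|}{t(x)t(x')}
 \le10\eta .
\]
It follows that $|\pi_i(x,\cdot)-\pi_i(x',\cdot)|\le C\eta r^{-d_f}\1_A$, where $A=A(x,x')$ is the union of the supports of $\pi_i(x,\cdot)$ and $\pi_i(x',\cdot)$. We have $m(A)\simeq r^{d_f}$ and
\begin{equation}\label{eq:diameter}
 \eta\,\varrho(y,y')\le\eta\bigl(2t(x)+5\varrho(x,x')\bigr)\le7\varrho(x,x'),
 \qquad y,y'\in A.
\end{equation}

\emph{Step 3: a kernel that controls this variation.}
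Define
\[
 \sigma_i(y,y'):=r^{p\alpha-2d_f}\sum_{\substack{x,x'\in B_i\\x\sim x'}}
 c_{xx'}\,\eta(x,x')^p\,\1_{A(x,x')}(y)\1_{A(x,x')}(y').
\]
Since $\eta\le\varrho(x,x')/e$, the choice of $e$ gives $\sigma_i\le r^{-d_f}\1_{D_i\times D_i}$. By~\eqref{eq:diameter},
\begin{equation}\label{eq:sigma-cost}
 \cN_{\sigma_i}(F)^p\le Cr^{p\alpha}\cE(F;D_i).
\end{equation}
Given $f$, let $h_i(x)=\sum_y\pi_i(x,y)f(y)m(y)$ for $x\in B_i$. The difference $h_i(x)-h_i(x')$ does not change when we subtract from $f$ its mean over $A$. Step~2 and Jensen's inequality therefore give
\[
 |h_i(x)-h_i(x')|^p\le C\eta^pr^{-2d_f}\sum_{y,y'\in A}|f(y)-f(y')|^pm(y)m(y').
\]
Summing over the edges, and using Jensen's inequality for $f-h_i$, we find
\begin{equation}\label{eq:local-K}
 \|f-h_i\|_{p,B_i}^p+r^{p\alpha}\cE(h_i;B_i)\le C\cN_{\pi_i+\sigma_i}(f)^p .
\end{equation}

If $e=0$, then $F$ is constant on $D_i$. In this case we take $\pi_i=m(D_i)^{-1}\1_{B_i\times D_i}$ and $\sigma_i=0$. Estimates~\eqref{eq:pi-cost}, \eqref{eq:sigma-cost} and~\eqref{eq:local-K} hold trivially, with $t=0$ and $h_i$ constant.

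\medskip

\emph{Step 4: summation.}
The kernel $\sum_i(\pi_i+\sigma_i)$ is at most $Cr^{-d_f}\1_{\{d(x,y)\le20r\}}$, and its row sums with respect to $m$ lie between $1$ and $C$. Divide each row by its sum to obtain $k$. Then~\eqref{eq:local-kernel} holds. Estimate~\eqref{eq:lower} follows from~\eqref{eq:local-K} and Lemma~\ref{lem:gluing}. Estimate~\eqref{eq:upper} follows from~\eqref{eq:pi-cost}, \eqref{eq:sigma-cost} and Lemma~\ref{lem:local-radius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WM}]
Clearly (v) implies (iv). Assume (vi). The function $r\mapsto r^{-\alpha}\sK_r(f)$ is nonincreasing and bounded by $\|\nabla_pf\|_p$. Replacing $k_1$ by $p_1$, we obtain (v).

It remains to prove that (ii) implies (vi). Fix $r$, and let $\mathfrak C$ be the set of Markov kernels satisfying~\eqref{eq:local-kernel} and~\eqref{eq:lower}. On kernels satisfying~\eqref{eq:local-kernel}, each row sum and each quantity $\cN_k(f)^p$ with $f$ finitely supported is a linear function of finitely many entries. Thus $\mathfrak C$ is compact and convex for pointwise convergence. For finitely supported $f$, put
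\[
 J_f(k):=\cN_k(f)^p-C_0r^{p\alpha}\|\nabla_pf\|_p^p .
\]
Given $f_1,\dots,f_n$ and $\lambda_i\ge0$, apply Lemma~\ref{lem:adapted} to $F=(\lambda_i^{1/p}f_i)_{i\le n}$. It gives $k\in\mathfrak C$ with $\sum_i\lambda_iJ_{f_i}(k)\le0$. By Lemma~\ref{lem:minimax}, there is $k_r\in\mathfrak C$ such that
\begin{equation}\label{eq:both}
 c\,\sK_r(f)\le\cN_{k_r}(f)\le Cr^\alpha\|\nabla_pf\|_p
\end{equation}
for all finitely supported $f$.

By~\eqref{eq:local-kernel}, the column sums of $k_r$ are bounded, so $\cN_{k_r}(f)\le C\|f\|_p$. All three seminorms in~\eqref{eq:both} are thus continuous on $\ell^p(V,m)$, and~\eqref{eq:both} extends by density. Finally,
\[
 \cN_{k_r}(f)\le\cN_{k_r}(f-h)+\cN_{k_r}(h)
 \le C\bigl(\|f-h\|_p+r^\alpha\|\nabla_ph\|_p\bigr)
\]
for every $h\in\ell^p(V,m)$. Hence $\cN_{k_r}(f)\le C\sK_r(f)$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

We return to an arbitrary weighted graph with $m_*>0$. Because the kernels act linearly, they can replace the heat kernel in trace arguments. We illustrate this with the $p$-Laplacian, and then give two examples.

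\subsection{Eigenvalues of the \texorpdfstring{$p$}{p}-Laplacian}

Let $\Omega\subset V$ be finite and $1\le j\le\#\Omega$. Functions on $\Omega$ are extended by zero. The $j$-th variational Dirichlet eigenvalue is
\[
 \lambda_j(\Omega):=\inf_{\mathcal S}\max_{f\in\mathcal S}\|\nabla_pf\|_p^p .
\]
Here $\mathcal S$ ranges over the nonempty compact symmetric subsets of the unit sphere of $\ell^p(\Omega,m)$ on which every continuous odd map to $\R^{j-1}$ has a zero.

\begin{corollary}\label{cor:eigenvalues}
For $1\le p<\infty$,
\[
 \lambda_j(\Omega)\ge c_p\,\Theta_p\bigl(16\,m(\Omega)/j\bigr)^{-p}.
\]
In particular, \eqref{eq:FK} implies $\lambda_j(\Omega)\ge c\,(j/m(\Omega))^{p\alpha/\delta}$.
\end{corollary}

\begin{proof}
Let $k$ be the kernel~\eqref{eq:endpoint} given by Theorem~\ref{thm:paths} with $v=4m(\Omega)/j$. Let $T$ be the operator on $\ell^2(\Omega,m)$ with kernel $k$. The square of its Hilbert--Schmidt norm is at most $m(\Omega)/v=j/4$, so its $j$-th singular value is at most $1/2$. Thus $\|Tu\|_2\le\|u\|_2/2$ on a subspace $Y$ of codimension $j-1$.

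The Mazur map $M(s)=|s|^{p/2}\operatorname{sgn}s$ is odd and continuous. Hence every admissible $\mathcal S$ contains a function $f$ with $u=M\circ f\in Y$, and $\|u\|_2=1$. Distinguishing whether $|s-s'|$ is small compared with $|s|$, we see that
\[
 |M(s)-M(s')|^2\le\tfrac18|s|^p+C_p|s-s'|^p,\qquad s,s'\in\R.
\]
Jensen's inequality then gives
\[
 \tfrac14\le\|u-Tu\|_2^2
 \le\sum_{x\in\Omega,\,y\in V}|u(x)-u(y)|^2k(x,y)m(x)m(y)
 \le\tfrac18+C_p\cN_k(f)^p .
\]
We conclude by~\eqref{eq:endpoint-P}.
\end{proof}

\subsection{Examples}

The first example shows that the kernels in Theorems~\ref{thm:P} and~\ref{thm:WM} cannot be replaced by ball averages.

\begin{example}\label{ex:sheets}
Let $D\ge2$ be an integer and $1\le p<D$. Take integers $L_j\to\infty$ and disjoint cubes $Q_j\subset\mathbb Z^D$ of side $R_j=L_j^D$. Join two copies of $\mathbb Z^D$ by an edge at each point of $Q_j\cap L_j\mathbb Z^D$, and give all edges conductance one. The resulting graph satisfies $(\mathrm p_0)$ and $(\mathrm V_D)$. It satisfies~\eqref{eq:FK} with $\alpha=1$ and $\delta=D$, because each copy does. So Theorem~\ref{thm:WM} applies.

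Let $f_j$ be a tent function of height one on $Q_j$ in the first copy, and zero elsewhere. Then
\[
 \|\nabla_pf_j\|_p^p\le CR_j^{D-p}+C(R_j/L_j)^D\le CR_j^DL_j^{-D}.
\]
A ball of radius $r=4DL_j$ centred in the middle half of $Q_j$ has a fixed proportion of its mass in the second copy. For the ball kernel $b_r(x,y)=\1_{B(x,r)}(y)/m(B(x,r))$, it follows that $\cN_{b_r}(f_j)^p\ge cR_j^D$. Ball averages can therefore satisfy $\mathrm P(p,\alpha)$ only if $p\alpha\ge D$. They do not detect the Sobolev inequality, which holds on this graph with the Euclidean exponent $pD/(D-p)$.
\end{example}

The second example, which is the usual one for flows and cuts~\cite{LR}, shows that the integral in Theorem~\ref{thm:paths} is needed.

\begin{example}\label{ex:expander}
Let $H_n$ belong to a family of $3$-regular expanders and have $n$ vertices. Attach an infinite $3$-regular tree to one vertex $o$ of $H_n$ by an edge, and use unit conductances. Then $\Lambda_p(u)\ge c$ for $u\le n$, and so $\Theta_p(n)\le C\log n$.

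Let $g$ be one on the edges of $H_n$ and zero elsewhere, and let $n^{2/3}\le v\le n/4$. For large $n$, at least half of the vertices $x\in H_n$ are at distance more than $\frac12\log_2n$ from $o$. Their $d_g$-balls of that radius have mass at most $C\sqrt n\le v/2$. Since $\|g\|_p^p\simeq n$, every $v$-spreading path system has cost at least $c\log n$, although $1/\Lambda_p(4v)$ is bounded.
\end{example}

\end{document}
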